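\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[Limits of algebraic hyperbolicity]{The Limits of Algebraic Hyperbolicity for Complements of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

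\begin{abstract}
We show that in every positive characteristic the Algebraic Green--Griffiths--Lang Conjecture fails for the complement of every hypersurface of degree $n+2\le d\le 2n$ in $\PP^n$. The bound $2n$ is sharp for $n=2$ and for all large $n$. In characteristic zero, we show that Vojta's inequality fails for curves of unbounded genus in the complement of every smooth plane curve of degree at least four defined over a number field.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of the log canonical bundle is expected to bound the degree of a curve in terms of its topology. We ask how far this principle extends for complements of hypersurfaces. Let $D\subset\PP^n$, $n\ge2$, be a reduced hypersurface of degree $d$ over an algebraically closed field $k$. For an integral curve $E\not\subset D$, put
\[ \chi(E)=2g(E)-2+i(E,D), \]
where $g(E)$ is the geometric genus and $i(E,D)$ is the number of points of the normalization lying over $D$. The pair $(\PP^n,D)$ is \emph{pseudo algebraically hyperbolic} if there are $\epsilon>0$ and a closed set $S\subsetneq\PP^n$ with $\chi(E)\ge\epsilon\deg E$ for all $E\not\subset D\cup S$. It is \emph{algebraically hyperbolic} if $S$ can be taken empty. The Algebraic Green--Griffiths--Lang Conjecture reads as follows for these pairs.

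\begin{Conjecture}\label{conj}
If $k=\CC$ and $D$ has simple normal crossings and degree $d\ge n+2$, then $(\PP^n,D)$ is pseudo algebraically hyperbolic.
\end{Conjecture}

For very general $D$, Chen \cite{Chen} and Pacienza and Rousseau \cite{PR} proved that every $E\not\subset D$ satisfies
\begin{equation}\label{eq-chen}
\chi(E)\ge (d-2n)\deg E,
\end{equation}
and Chen, Riedl and Yeong \cite{CRY} proved Conjecture \ref{conj} in the borderline degree $d=2n$. The value of $\epsilon$ suggested by the canonical class is $d-n-1$. That is, one may hope that for each $\eta>0$,
\begin{equation}\label{eq-vojta}
\chi(E)\ge (d-n-1-\eta)\deg E
\end{equation}
outside a proper closed set. This holds for the general member of a covering family \cite[Proposition 2.1]{CRY}. For curves of bounded gonality and large degree it is a function field case of Vojta's conjecture \cite{Vojta}.

All these statements concern curves embedded in $\PP^n$, so composing a parametrization with Frobenius does not contradict them. One might therefore expect them to hold in characteristic $p$, at least for generic $D$. Our first theorem shows that the threshold instead moves from $n+2$ to $2n+1$.

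\begin{Theorem}\label{thm-p}
Let $k$ have characteristic $p>0$.
\begin{enumerate}
\item No pair $(\PP^n,D)$ with $d\le 2n$ is pseudo algebraically hyperbolic. If $3\le d\le 2n$, then for every closed $S\subsetneq\PP^n$ there is a sequence of curves $E\not\subset D\cup S$ with $\chi(E)$ bounded and $\deg E\to\infty$.
\item Let $n=2$ or $n\ge 2\cdot10^5$, and let $G$ be a general form of degree $n$. Then $D=\{x_0\cdots x_nG=0\}$ is a simple normal crossings divisor of degree $2n+1$, and $(\PP^n,D)$ is algebraically hyperbolic.
\end{enumerate}
\end{Theorem}

So the theorem of \cite{CRY} is false in every dimension and every positive characteristic, however $D$ is chosen. There is also a compact consequence.

\begin{Corollary}\label{cor-cyclic}
Let $k$ have characteristic $p\nmid d$, with $p>0$ and $n+3\le d\le 2n$. On every smooth hypersurface $w^d=F(x_0,\dots,x_n)$ in $\PP^{n+1}$, there are curves of bounded genus and unbounded degree outside any given proper closed subset.
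\end{Corollary}

In characteristic zero, Belyi maps and Hecke correspondences turn out to be a partial substitute for Frobenius.

\begin{Theorem}\label{thm-belyi}
Let $D\subset\PP^2_\CC$ be any smooth curve of degree $d\ge4$ defined over $\Qbar$. There are $\eta>0$ and integral curves $E$ of arbitrarily large degree with
\[ \chi(E)\le (d-3-\eta)\deg E. \]
In particular, \eqref{eq-vojta} fails for $(\PP^2,D)$.
\end{Theorem}

The bounded error term in Vojta's conjecture does not absorb this failure. An algebraic point $x$ of $\PP^2$ over $\CC(z)$ is a map $x:C\to\PP^2$, where $\CC(C)$ is its field of definition. Its height $h(x)$, its truncated counting function $N^{(1)}(x)$, and $\disc(x)-2$ are the quotients by $\deg(z:C\to\PP^1)$ of $\deg x^*\OO(1)$, $|x^{-1}(D)|$ and $2g(C)-2$, respectively.

\begin{Corollary}\label{cor-points}
Let $D$ be as in Theorem \ref{thm-belyi}. There is $\eta>0$ such that, outside any proper closed subset of $\PP^2_{\CC(z)}$, there are algebraic points of arbitrarily large height with
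\[ N^{(1)}(x)+\disc(x)\le (d-3-\eta)h(x)+2. \]
\end{Corollary}

The same construction shows that \eqref{eq-chen} is special to characteristic zero.

\begin{Theorem}\label{thm-chen}
Let $k$ have positive characteristic and let $D\subset\PP^2$ be a general curve of degree $d\in\{5,6,7\}$. There are $\eta>0$ and integral curves $E$ of arbitrarily large degree with $\chi(E)\le(d-4-\eta)\deg E$.
\end{Theorem}

We leave three questions open. We do not know whether a general \emph{smooth} hypersurface of degree $2n+1$ has algebraically hyperbolic complement in characteristic $p$. We have not proved Theorem \ref{thm-p}(2) for $3\le n<2\cdot 10^5$. Finally, Theorem \ref{thm-belyi} does not decide \eqref{eq-vojta} for very general complex $D$.

Over $\CC$, Conjecture \ref{conj} is classical for unions of hyperplanes \cite{BM}, and Abe \cite{Abe} has extended the variational method to very general moving hypersurfaces of degree $d>(3n+3)/2$. Proofs of Vojta's conjectures in characteristic zero have recently been announced. They are discussed by Guo, Hou and Xie \cite{GHX}, who prove the logarithmic Green--Griffiths--Lang Conjecture for complex surfaces. We use none of these results, and Corollary \ref{cor-points} is compatible with Vojta's conjecture for points of bounded degree.

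Autissier, Chambert-Loir and Gasbarri \cite{ACG} showed that the analogue of \eqref{eq-vojta} fails on certain Shimura varieties, and we take the use of Hecke correspondences from them. Levin \cite{Levin} gave examples over number fields where Vojta's exceptional set must depend on the degree of the points. What is new in Theorem \ref{thm-belyi} is that $D$ needs no special geometry. In characteristic $p$, inseparable covers give counterexamples to Lang's conjectures \cite{Gasbarri}. It is also well known that independent Frobenius twists of two variables produce unexpected solutions of unit equations \cite{DM}. We apply such twists to the lines meeting $D$ with fixed modulus, which were studied in \cite{CRY}.

Section \ref{sec-frob} proves Theorem \ref{thm-p}(1) by covering the complement with products of curves. Section \ref{sec-sharp} proves Theorem \ref{thm-p}(2) by showing that the complement in question contains no such product. Section \ref{sec-tangent} uses the tangent lines to a plane curve to prove Theorems \ref{thm-belyi} and \ref{thm-chen}.

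\section{Notation and conventions}

\subsection{Curves in open varieties}
Curves and surfaces are integral, and ``general'' means Zariski general. Let $U$ be a locally closed subset of a projective space and $E\subset U$ a closed curve. We write $\deg E$ for the degree of its closure, and $\chi(E)=2g-2+i$. Here $g$ is the genus of the smooth projective model of $E$, and $i$ is the number of points of that model which do not map to $U$.

\subsection{Hilbert functions}
For $Z\subset\PP^n$, let $h_Z(t)$ be the number of conditions that $Z$ imposes on forms of degree $t$.

\begin{Lemma}\label{lem-hilb}
For a curve $C$ and a surface $Y$ in $\PP^n$,
\[ h_C(t)\ge (h_C(1)-1)t+1,\qquad h_Y(t)\ge (h_Y(1)-2)\tbinom{t+1}{2}+t+1. \]
\end{Lemma}

\begin{proof}
Linear forms have $h_C(1)$ distinct vanishing orders at a smooth point of $C$. Sums of $t$ of these orders take at least $(h_C(1)-1)t+1$ values.

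We may take $Y$ closed. A general hyperplane section $C=Y\cap\{l=0\}$ is an integral scheme \cite{Jou}. If a linear form $l'$ vanishes on $C$, then $l'/l$ is regular on $Y$ and hence constant. So $h_C(1)=h_Y(1)-1$. Now sum the inequalities $h_Y(j)-h_Y(j-1)\ge h_C(j)$.
\end{proof}

\subsection{Counting parameters}
Tangent space arguments are unreliable in characteristic $p$, so we count transcendence degrees. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A form over $\Omega$ is \emph{generic} if its coefficients are algebraically independent over $k$.

\begin{Lemma}\label{lem-count}
Let $k\subset L\subset\Omega$ be a field.
\begin{enumerate}
\item If a generic form lies in an affine subspace of codimension $\kappa$ defined over $L$, then $\kappa\le\trdeg(L/k)$.
\item If a curve over $\Omega$ lies in a variety of dimension at most $e+1$ defined over $L$, then infinitely many of its points have transcendence degree at most $e$ over $L$.
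\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement is additivity of transcendence degree. For the second, choose an affine coordinate that is nonconstant on the curve. It takes values in $k$ at infinitely many points. Each of these lies in a proper $L$-closed subset of the $L$-closure of the curve, which is irreducible.
\end{proof}

\section{A Frobenius argument}\label{sec-frob}

In this section $k$ has characteristic $p>0$. We show that a product of curves always obstructs algebraic hyperbolicity, and then find such products among the lines.

\subsection{Twisting one factor}

\begin{Lemma}\label{lem-twist}
Let $C_1,C_2$ be smooth projective curves and let $Z\subset C_1\times C_2$ be finite. For each power $q$ of $p$ there are a smooth projective curve $B_q$ and a map $(f_1,f_2):B_q\to (C_1\times C_2)\setminus Z$, birational onto its image, such that:
\begin{enumerate}
\item the genus of $B_q$ is independent of $q$;
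\item $f_2$ is separable, of degree independent of $q$;
\item $f_1$ is a finite map of degree independent of $q$, followed by a purely inseparable map of degree $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $k$ is perfect, there is a relative Frobenius map $\Phi:C_1'\to C_1$ of degree $q$, with $g(C_1')=g(C_1)$. Take line bundles of degrees $2g(C_1)+1$ on $C_1'$ and $2g(C_2)+1$ on $C_2$. Their exterior product is very ample. A general member $B_q$ of its linear system is smooth and irreducible, avoids the preimage of $Z$, and is transverse to a given fiber over $C_2$. Its genus and its degrees over $C_1'$ and $C_2$ do not depend on $q$. The restriction of $\Phi\times\mathrm{id}$ to $B_q$ is injective and separable, so it is birational onto its image.
\end{proof}

\begin{Proposition}\label{prop-product}
Let $C_1^\circ,C_2^\circ$ be smooth curves, and let $\varphi:C_1^\circ\times C_2^\circ\to U$ be a morphism whose image is dense in a closed surface $Y\subset U$. Then $Y$ contains curves $E_q$ with $\chi(E_q)$ bounded and $\deg E_q\to\infty$.
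\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem-twist} to the completions $C_1,C_2$. The images of the $B_q$ in $C_1\times C_2$ are distinct. Since $\varphi$ is generically finite, for large $q$ the curve $B_q$ dominates a curve $E_q\subset Y$, with degree bounded independently of $q$. We have $g(E_q)\le g(B_q)$. The number of points of $B_q$ mapping outside $C_1^\circ\times C_2^\circ$ is bounded, by (2) and (3). So $\chi(E_q)$ is bounded.

Blow up $C_1\times C_2$ until $\varphi$ extends to a morphism to projective space. The pullback $H$ of the hyperplane class is big. Hence for some $N$, the class $NH$ is the sum of a fiber over $C_1$ and an effective divisor. For large $q$ this gives $NH\cdot B_q\ge\deg f_1\ge q$. Thus $\deg E_q\to\infty$.
\end{proof}

\subsection{Isotrivial families of lines}

\begin{proof}[Proof of Theorem \ref{thm-p}(1)]
If $d\le2$, a general line has $\chi\le0$. Assume $3\le d\le 2n$, and let $F$ be an equation of $D$. Choose a line $\ell=\langle u_0,v_0\rangle\not\subset S$ meeting $D$ in $d$ distinct points, and put $\Delta(s,t)=F(su_0+tv_0)$. The set
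\[ M=\{(u,v)\in k^{n+1}\times k^{n+1} : F(su+tv)=\Delta(s,t)\} \]
is defined by $d+1\le 2n+1$ equations in $2n+2$ unknowns. So it contains a curve through $(u_0,v_0)$. Let $\Gamma$ be the normalization of this curve. We get a morphism
\[ \varphi:\Gamma\times(\PP^1\setminus\{\Delta=0\})\to\PP^n\setminus D,\qquad ((u,v),[s:t])\mapsto[su+tv]. \]

Only finitely many points of $M$ have $u,v\in\langle u_0,v_0\rangle$. Indeed, such a point is a linear substitution preserving $\Delta$. It is invertible and permutes the $d\ge3$ roots, and this permutation determines it up to a $d$-th root of unity. Therefore the image of $\varphi$ is dense in a surface $Y$ containing $\ell\setminus D$. Since $Y\not\subset S$, only finitely many of the curves of Proposition \ref{prop-product} lie in $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cyclic}]
The hypersurface is a tame cyclic cover of $\PP^n$, \'etale outside $D=\{F=0\}$. Apply Theorem \ref{thm-p}(1), taking for $S$ the image of the given closed set. A component of the preimage of $E$ has degree at least $\deg E$. By Riemann--Hurwitz, it has $2g-2\le d\max(\chi(E),0)$.
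\end{proof}

\section{Divisors of degree $2n+1$}\label{sec-sharp}

We now prove Theorem \ref{thm-p}(2). The characteristic is arbitrary in this section. The complement of $D$ is closed in a torus, and this lets us reduce the theorem to a parameter count.

\subsection{Setup}
We say that a closed set $U\subset\GG_m^N$ \emph{contains a product} if there are closed curves $C,\Gamma\subset\GG_m^N$ with $C\cdot\Gamma\subset U$. A coset of a one-dimensional subtorus is a product. Conversely, if $C\cdot\Gamma$ has dimension one, then it is such a coset: after translating both curves to pass through $1$, they coincide and are closed under multiplication.

Suppose that $U$ is defined by polynomials $f_\nu=\sum_I f_{\nu,I}x^I$ of degree at most $m$. Let $\ev(x)=(x^I)_{|I|\le m}$, and define bilinear forms $\langle a,b\rangle_\nu=\sum_I f_{\nu,I}a_Ib_I$. Then
\begin{equation}\label{eq-bilinear}
f_\nu(xy)=\langle\ev(x),\ev(y)\rangle_\nu.
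\end{equation}
So $U$ contains a product exactly when there are linear subspaces $A$ and $B$, orthogonal for all these forms, such that $\ev^{-1}(A)$ and $\ev^{-1}(B)$ have positive dimension. By Chevalley's theorem, this is a constructible condition on the $f_\nu$. It is unchanged by extension of the algebraically closed ground field.

The next proposition adapts the classical method of logarithmic derivatives (see \cite{Nog,BM}), with Hasse derivatives in place of ordinary ones.

\begin{Proposition}\label{prop-height}
If $U\subset\GG_m^N\subset\PP^N$ contains no product, then every curve $E\subset U$ satisfies $\deg E\le 18Nm^{2N-1}\chi(E)$.
\end{Proposition}

\begin{proof}
Let $X$ be the smooth projective model of $E$, with genus $g$ and $i$ boundary points. Let $K=k(X)$, and let $u=(u_1,\dots,u_N)\in U(K)$ be the coordinate functions. Some $u_j$ is a nonconstant unit, so $i\ge2$. If $\chi(E)=0$, then $E$ is a coset. Thus $\chi(E)\ge1$.

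Choose a separable map $z:X\to\PP^1$ of degree at most $2g+1$. There is a unique $k$-algebra map $\tau:K\to K[[t]]$ which is the identity modulo $t$ and sends $z$ to $z+t$. Put $\lambda(t)=\tau(u)/u\in\GG_m^N(K[[t]])$, and write
\[ \ev(\lambda(t))=\sum_{j\ge0}v_jt^j. \]
Since $f_\nu(\tau(u))=0$, equation \eqref{eq-bilinear} gives $\langle\ev(u),v_j\rangle_\nu=0$ for all $j$ and $\nu$.

We first bound the poles of $v_j$. Let $P\in X$ have uniformizer $\pi$, and put $O=k[[\pi]]$. Let $z_P$ be $z-z(P)$, or $1/z$ if $P$ is a pole of $z$. Then $\tau(z_P)-z_P\in tO[[t]]$. Let $\rho_P$ be the order of $z'=dz_P/d\pi$. By uniqueness, $\tau$ is the substitution $\pi\mapsto\pi+\xi$, where $\xi$ has no constant term in $t$ and solves
\[ z'\xi+c_2\xi^2+c_3\xi^3+\cdots=\tau(z_P)-z_P. \]
Here $c_j\in O$ are the Taylor coefficients of $z_P$. Substitute $\xi=z'\xi_1$, divide by $z'^2$ and invert the series. This gives $\xi\in O[[t/\pi^{2\rho_P}]]$. Hence $\tau(f)/f$ lies in $O[[t/\pi^{2\rho_P}]]$ if $f$ is a unit at $P$, and in $O[[t/\pi^{2\rho_P+1}]]$ for every $f\in K^*$. Let $R$ be the sum of $2\sum\rho_PP$ and the reduced boundary. Then the entries of $v_j$ lie in $H^0(X,jR)$. By Riemann--Hurwitz,
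\[ \deg R\le 12g+i\le 6(\chi(E)+2)\le18\chi(E). \]

Let $r=m^N$, and let $A$ be the $K$-span of $v_0,\dots,v_r$. The scheme $\ev^{-1}(A)$ is cut out in degree at most $m$, and it contains $\lambda(t)$ modulo $t^{r+1}$. The $u_j$ generate $K$, so $\lambda'(0)\ne0$. Thus $\ev^{-1}(A)$ contains a subscheme of length $r+1$ supported at $1$. By B\'ezout's theorem, it has positive dimension.

Now consider
\[ W=\{x\in\GG_{m,K}^N : \langle\ev(x),v_j\rangle_\nu=0\text{ for all }\nu\text{ and all }j\le r\}. \]
It contains $u$, and $W\cdot\ev^{-1}(A)\subset U_K$. Since $U$ contains no product over $\overline K$, the set $W$ is finite. The graph of $u$ in $X\times\PP^N$ is therefore an irreducible component of the base locus of a linear subsystem of the nef class $\mathcal L=rR+mH$, where $H$ is the hyperplane class. Cut successively with $N$ members of this subsystem, each time meeting properly and keeping one component that contains the graph. Since $\mathcal L$ and $H$ are nef, we obtain
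\[ \deg E\le\mathcal L^N\cdot H=Nm^{N-1}r\deg R. \qedhere \]
\end{proof}

Let $T=\GG_m^n\subset\PP^n$ be the coordinate torus, with $x_0=1$. For $D=\{x_0\cdots x_nG=0\}$, the complement is isomorphic to
\[ U_G=\{(x,w)\in T\times\GG_m : w=G(x)\}. \]
The main result of this section is the following.

\begin{Proposition}\label{prop-noproduct}
If $n=2$ or $n\ge2\cdot10^5$, and $G$ is a generic form of degree $n$ over $\Omega$, then $U_G$ contains no product.
\end{Proposition}

We begin with cosets, including those in the boundary of $T$.

\begin{Lemma}\label{lem-coset}
Let $G$ be generic of degree $n$. Let $x\in\Omega^{n+1}$, and let $e_0,\dots,e_n$ be integers that take at least two values on the support of $x$. Then the Laurent polynomial $G(s^{e_0}x_0,\dots,s^{e_n}x_n)$ has at least two nonzero terms.
\end{Lemma}

\begin{proof}
Pick $i,j$ in the support with $e_i\neq e_j$. After rescaling $x$ and $s$, we may assume $x_i=x_j=1$. Then $\trdeg(k(x)/k)\le n-1$. For $0\le r\le n$, the coefficient of $s^{re_i+(n-r)e_j}$ is a nonzero linear function of $G$, defined over $k(x)$. These $n+1$ functions involve disjoint sets of monomials. By Lemma \ref{lem-count}(1), at most $n-1$ of them vanish.
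\end{proof}

Suppose from now on that $G$ is generic and that $\widetilde C\cdot\widetilde\Gamma\subset U_G$. The two curves are translates of curves in $U_G$. So they are the graphs of nowhere vanishing functions $a$ and $b$ on locally closed curves $C,\Gamma\subset T$, and
\begin{equation}\label{eq-rankone}
G(cy)=a(c)b(y)\qquad(c\in C,\ y\in\Gamma).
\end{equation}
By Lemma \ref{lem-coset}, the closure $Y\subset\PP^n$ of $C\cdot\Gamma$ is a surface. We are free to translate $\widetilde C$ and $\widetilde\Gamma$ by mutually inverse elements.

\subsection{The $n=2$ case}

\begin{proof}[Proof of Proposition \ref{prop-noproduct} for $n=2$]
All six coefficients of $G$ are nonzero. So $G(cy)$ is given by a nondegenerate bilinear form on a six-dimensional space. By \eqref{eq-rankone}, this form has rank one on a pair of subspaces of dimensions $h_C(2)$ and $h_\Gamma(2)$. Hence $h_C(2)+h_\Gamma(2)\le7$. By Lemma \ref{lem-hilb}, both $\overline C$ and $\overline\Gamma$ are lines.

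We may assume $1\in\Gamma$. Let $\overline C$ meet the smooth conic $Q=\{G=0\}$ in $z_1+z_2$. By \eqref{eq-rankone}, the line $y\overline C$ meets $Q$ in $yz_1+yz_2$. The irreducible set $\Gamma z_j$ lies both in $Q$ and in a line, so it is a point. Thus $y\overline C$ does not depend on $y$. This contradicts $\dim Y=2$.
\end{proof}

\subsection{Grids}
We now take $n\ge 2\cdot10^5$. A choice of $r$ points on $C$ and $s$ points on $\Gamma$ gives $rs$ equations \eqref{eq-rankone} for $G$, but only about $(r+s)n$ parameters. We need to know when these equations are independent.

\begin{Lemma}\label{lem-grid}
Let $r,s,t$ be positive integers with $2t\le n$ and
\[ r\le h_C(n-2t),\qquad s\le h_\Gamma(t),\qquad rs\le h_Y(t). \]
Suppose that $C$ and $\Gamma$ lie in varieties of dimension at most $e$, both defined over a field of transcendence degree at most $\theta$ over $k$. Then
\begin{equation}\label{eq-grid}
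rs\le\theta+(r+s)e.
\end{equation}
\end{Lemma}

\begin{proof}
Let $c_1,\dots,c_r\in C$ and $y_1,\dots,y_s\in\Gamma$ be general. We claim that the points $c_iy_j$ impose independent conditions on forms of degree $n$.

First we show that $Z=\bigcup_i c_i\Gamma$ has $h_Z(2t)\ge rs$. This is clear if $h_Z(t)=h_Y(t)$. Otherwise, for each $i\le r$ some form of degree $t$ vanishes on $c_1\Gamma,\dots,c_{i-1}\Gamma$ but not on $Y$. It does not vanish on the general translate $c_i\Gamma$. Multiplying these forms by all forms of degree $t$ gives $h_Z(2t)\ge rh_\Gamma(t)\ge rs$.

Fix $j\le s$. There are fewer than $rs$ points $c_iy_l$ with $l<j$. So some form of degree $2t$ vanishes at all of them, but not on some $c_i\Gamma$. Permutations of the $c_i$ preserve the generic point of $C^r\times\Gamma^{j-1}$, so there is such a form for every $i$. A general linear combination $P_j$ of these forms vanishes identically on no $c_i\Gamma$. Since $y_j$ is general, $P_j$ is nonzero at $c_1y_j,\dots,c_ry_j$. Forms of degree $n-2t$ take arbitrary values at these $r$ points. Multiplying them by $P_j$ proves the claim, by induction on $j$.

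The curves $\widetilde C$ and $\widetilde\Gamma$ lie in varieties of dimension at most $e+1$. By Lemma \ref{lem-count}(2), we may choose each $(c_i,a(c_i))$ and each $(y_j,b(y_j))$ of transcendence degree at most $e$ over the given field, and still have independent conditions. Now apply Lemma \ref{lem-count}(1) to the equations $G(c_iy_j)=a(c_i)b(y_j)$.
\end{proof}

\begin{Lemma}\label{lem-small}
The curves $C$ and $\Gamma$ cannot both lie in varieties of dimension at most $1000$ defined over a field of transcendence degree at most $2000(n+1)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-hilb}, we may take $r=s=\lfloor n/8\rfloor$ and $t=\lfloor n/4\rfloor$ in Lemma \ref{lem-grid}. Then \eqref{eq-grid} gives $\lfloor n/8\rfloor^2\le 2000(n+1)+250n$, which is false.
\end{proof}

\begin{Lemma}\label{lem-line}
One of $\overline C$ and $\overline\Gamma$ is a line.
\end{Lemma}

\begin{proof}
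Otherwise, we may assume $3\le h_C(1)\le h_\Gamma(1)$. Lemma \ref{lem-small}, applied to the linear spans, gives $h_\Gamma(1)>1000$. Hence $h_Y(1)>1000$ as well. Take $r=\lfloor 3n/2\rfloor$, $s=4n$ and $t=\lfloor n/8\rfloor$. By Lemma \ref{lem-hilb},
\[ h_C(n-2t)\ge\tfrac32n,\qquad h_\Gamma(t)\ge1000t\ge4n,\qquad h_Y(t)\ge499t^2\ge6n^2. \]
So Lemma \ref{lem-grid} applies with $\theta=0$ and $e=n$. It gives $r\le4n/3$, which is false.
\end{proof}

\subsection{Ruled surfaces}
We may now assume that $\overline C$ is a line. We call the lines $y\overline C$, for $y\in\Gamma$, the \emph{rulings} of $Y$. They form a curve in the Grassmannian. This is the case in which the exact degree of $G$ matters.

\begin{Lemma}\label{lem-rulings}
Let $j\ge1$, and suppose that $j+1$ general rulings span a $\PP^{2j+1}$. Then the restrictions of a form of degree $n$ to $jn+1$ general rulings can be prescribed arbitrarily.
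\end{Lemma}

\begin{proof}
Fix one ruling, and divide the others into $n$ groups of $j$. Every linear form on the fixed ruling extends to a linear form vanishing on a given group. Take products with one factor for each group.
\end{proof}

We use this lemma as follows. Put $s=jn$. Choose a ruling $\ell$ outside a suitable finite set, and translate so that $\ell=\overline C$ and $1\in\widetilde\Gamma$. Suppose that $\ell$, together with a variety of dimension $e$ containing $\Gamma$, is defined over a field of transcendence degree at most $\theta$. Adjoin the $n+1$ coefficients of $G|_\ell$. Then adjoin $s$ points of $\widetilde\Gamma$ in general position, chosen by Lemma \ref{lem-count}(2). By \eqref{eq-rankone}, the restrictions of $G$ to $s+1$ rulings are defined over the resulting field. Lemmas \ref{lem-rulings} and \ref{lem-count}(1) give $(s+1)(n+1)\le\theta+(n+1)+se$, that is,
\begin{equation}\label{eq-rulings}
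jn(n+1-e)\le\theta.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-noproduct} for $n\ge2\cdot10^5$]
If three general rulings span a $\PP^5$, then \eqref{eq-rulings} holds with $j=2$, $e=n$ and $\theta=2n-2$. This is absurd.

So there is a least $l\in\{2,3\}$ such that $l$ general rulings are linearly dependent. Take independent generic points $y_1,\dots,y_l$ of $\Gamma$. In homogeneous coordinates there is a relation
\[ y_1c_1+\dots+y_lc_l=0, \]
where the $c_i$ are nonzero vectors representing points of $\overline C$.

Suppose that some $c_i$ represents a point of $T$. Let $\Lambda$ be the span of the other rulings. Then $y_i$, and hence all of $\Gamma$, lies in the closure of $\Lambda\cdot(\overline C\cap T)^{-1}$. This variety has dimension at most $4$. It is defined, along with $\overline C$, over a field of transcendence degree at most $6(n+1)$. This contradicts Lemma \ref{lem-small}.

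Thus every $c_i$ represents one of the finitely many points of $\overline C\setminus T$. Let $v$ be the point represented by $c_1$. Fixing $y_2,\dots,y_l$, we see that the closure of $\Gamma v$ is a point or a line, and that it is a point if $l=2$. Let $J$ be the support of $v$, let $u=|J|$, and let $\PP^J\cong\PP^{u-1}$ be the corresponding coordinate subspace.

\emph{Case 1: the closure of $\Gamma v$ is a line $R$.} Then $u\ge2$ and $l=3$, so two general rulings are skew. All rulings meet $\PP^J$, and the lines meeting $\PP^J$ form a $k$-variety of dimension $n+u-2$. By Lemma \ref{lem-count}(2), we may choose the ruling $\ell$ of transcendence degree at most $n+u-3$. After translation, $v$ is the point $\ell\cap\PP^J$. The line $R\subset\PP^J$ passes through $v$, so it requires at most $u-2$ more parameters. The curve $\Gamma$ lies in $\{y\in T: yv\in R\}$, which has dimension $n-u+2$. So \eqref{eq-rulings} with $j=1$ gives
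\[ n(u-1)\le n+2u-5. \]
This says $(n-2)(u-2)\le-1$, which is false.

\emph{Case 2: $\Gamma v$ is a point.} Translate so that $1\in\Gamma$. We can then scale the homogeneous coordinates of $y\in\Gamma$ so that $y_j=1$ for all $j\in J$. Fix vectors representing $v$ and a point $c\in C$, and write
\[ G(x+sv)=\sum_{i=0}^nG_i(x)s^{n-i},\qquad \deg G_i=i. \]
By \eqref{eq-rankone}, the polynomial $G(yc+sv)$ is proportional to $G(c+sv)\ne0$. Let $i_0$ be least with $G_{i_0}(c)\ne0$. Then $G_i(yc)=0$ for $i<i_0$, and $G_i(yc)$ is a constant multiple of $G_{i_0}(yc)$ for $i>i_0$.

Choose a place of $\Gamma$ at which the vector $yc$ has a pole, say of order $\rho>0$. Let $x_\infty\ne0$ be its leading coefficient. The support of $x_\infty$ is disjoint from $J$. For $i>i_0$, the pole of $G_i(yc)$ has order at most $i_0\rho<i\rho$. Hence $G_i(x_\infty)=0$ for every $i\ne i_0$. So $G(x_\infty+sv)$ has at most one nonzero term, contradicting Lemma \ref{lem-coset}.
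\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p}(2)]
The forms $G$ for which $U_G$ contains a product make up a constructible set. By Proposition \ref{prop-noproduct}, this set misses the generic point, so it misses a general $G$ over $k$. Apply Proposition \ref{prop-height} with $N=n+1$ and $m=n$. The degree of a curve in $\PP^n$ is at most the degree of its lift to $U_G\subset\PP^{n+1}$, so
\[ \deg E\le18(n+1)n^{2n+1}\chi(E) \]
for all $E\not\subset D$. By Bertini's theorem, $D$ has simple normal crossings.
\end{proof}

\begin{Remark}
Over $\CC$, any $2n+1$ hyperplanes in general position would do. In characteristic $p$, no arrangement of $n+2\le d\le3n-1$ hyperplanes in general position is even pseudo algebraically hyperbolic. To see this, write $\PP^n=\PP(V)$ with $V\subset k^d$, and let $x\in V$ have nonzero coordinates. Put $W=x^{-1}V$. Coordinatewise multiplication induces a bilinear map $(W/k)\times(W/k)\to k^d/W$. Since $d-n-1\le2n-2$, it has a zero $(v,w)$ in $\PP^{n-1}\times\PP^{n-1}$. So $x$ lies on the product $x\cdot\langle1,v\rangle\cdot\langle1,w\rangle$. Either this is a coset, with $\chi=0$, or Proposition \ref{prop-product} applies. For the related question of ampleness of the log cotangent bundle of an arrangement, see \cite{Derand}.
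\end{Remark}

\section{Tangent lines to a plane curve}\label{sec-tangent}

When $d>2n$, we cannot expect to keep all the points of $\ell\cap D$ fixed as the line $\ell$ moves. We can always keep three of them fixed, and in the plane this is enough to gain a positive multiple of the degree.

\subsection{A degree computation}
Let $D\subset\PP^2$ be a smooth curve of degree $d\ge4$ whose general tangent line meets it in $d-1$ distinct points. This always holds in characteristic zero. In any characteristic it holds for general $D$, because the binary forms with at most $d-2$ distinct roots have codimension two.

Choose a smooth projective curve $\Gamma$ and maps $s_0,\dots,s_{d-2}:\Gamma\to D$, with $s_0$ nonconstant, such that the tangent line $\ell_\gamma$ at $s_0(\gamma)$ cuts out
\[ 2s_0(\gamma)+s_1(\gamma)+\dots+s_{d-2}(\gamma). \]
Put $a_j=\deg s_j^*\OO(1)$. The lines $\ell_\gamma$ define a rank two subbundle $\mathcal E\subset\OO_\Gamma^3$ of degree $-\delta$, where $\delta=(d-1)a_0$. Wedge product with $s_j$ maps $\mathcal E$ onto a line bundle of degree $b_j=a_j-\delta$. The equation of $D$ is nonzero on every fiber of $\mathcal E$, and it has the same zeros there as $(s_0\wedge\cdot)^2\prod_{j\ge1}(s_j\wedge\cdot)$. Therefore $2b_0+\sum_{j\ge1}b_j=0$. Since $b_0=-(d-2)a_0$, we get
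\begin{equation}\label{eq-b}
\sum_{j\ge1}b_j=2(d-2)a_0,\qquad\sum_{j\ge0}b_j=(d-2)a_0.
\end{equation}

Let $I=\{i,j,l\}$ index the three largest of $b_0,\dots,b_{d-2}$, and let $\sigma=b_i+b_j+b_l$. By \eqref{eq-b},
\begin{equation}\label{eq-sigma}
\sigma=2a_0\ \text{ if }d=4,\qquad\sigma\ge6a_0\ \text{ if }d\ge5.
\end{equation}
The three vectors
\[ v_1=(s_j\wedge s_l)s_i,\qquad v_2=(s_l\wedge s_i)s_j,\qquad v_3=(s_i\wedge s_j)s_l \]
have sum zero. They are sections of $\mathcal E$ twisted by a line bundle of degree $2\delta+\sigma$. The degree of their common zero divisor is at most the average degree of the three wedge products, which is $\delta+2\sigma/3$. After removing this divisor, they become sections of $\mathcal E\otimes\mathcal M$ with no common zero, where
\begin{equation}\label{eq-mu}
\mu:=\deg\mathcal M\ge\delta+\sigma/3.
\end{equation}

Define a dominant rational map
\[ \varphi:\PP^1\times\Gamma\dashrightarrow\PP^2,\qquad([u_1:u_2],\gamma)\mapsto[u_1v_1(\gamma)+u_2v_2(\gamma)]. \]
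Let $\Sigma\subset\Gamma$ be the finite set where two of $s_i,s_j,s_l$ agree. For $\gamma\notin\Sigma$, the map $\varphi$ identifies $\PP^1$ with $\ell_\gamma$ and sends $\{0,1,\infty\}$ to the three chosen points. The base scheme $Z$ of $\varphi$ is finite and lies over $\Sigma$.

\begin{Lemma}\label{lem-degree}
Let $C$ be a smooth projective curve, and let $(u,\gamma):C\to\PP^1\times\Gamma$ have positive degrees $m_1$ and $m_2$ over the two factors. Let $x:C\to\PP^2$ extend $\varphi\circ(u,\gamma)$, and suppose that $x(C)\not\subset D$. Let $\nu$ be the length of the pullback of $Z$ to $C$. Then
\[ e:=\deg x^*\OO(1)=m_1+\mu m_2-\nu. \]
If $P\subset C$ is a finite set containing $u^{-1}\{0,1,\infty\}$ and $\gamma^{-1}(\Sigma)$, then
\[ |P\cup x^{-1}(D)|\le|P|+(d-4)e+\big((d-2)a_0-\sigma\big)m_2. \]
\end{Lemma}

\begin{proof}
The first formula holds because $\varphi$ is given by sections of $\OO(1)\boxtimes\mathcal M$. At a point of $x^{-1}(D)\setminus P$, we have $x=s_r\circ\gamma$ for one of the $d-4$ indices $r\notin I$. The wedge product $x\wedge(s_r\circ\gamma)$ is a nonzero section of a line bundle of degree $e+b_rm_2$. Sum over $r$ and use \eqref{eq-b}.
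\end{proof}

We will apply the lemma to sequences of curves $C$ that map birationally onto distinct curves in $\PP^1\times\Gamma$. Since $\varphi$ is generically finite, all but finitely many of them map onto curves $E=x(C)\ne D$ with bounded degree $\kappa$. We have $\deg E=e/\kappa$. If $x$ is separable onto $E$, then Riemann--Hurwitz gives
\begin{equation}\label{eq-image}
\frac{\chi(E)}{\deg E}\le\frac{2g(C)-2+|P\cup x^{-1}(D)|}{e}.
\end{equation}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem \ref{thm-chen}]
Take the curves $C=B_q$ of Lemma \ref{lem-twist}, with $C_1=\Gamma$ and $C_2=\PP^1$, avoiding $Z$. Let $P=u^{-1}\{0,1,\infty\}\cup\gamma^{-1}(\Sigma)$. Then $g(C)$, $|P|$ and $m_1$ are bounded, $\nu=0$, and $m_2\to\infty$. We have $d\gamma=0$ and $du\ne0$, and $\varphi$ embeds the general fiber $\PP^1\times\{\gamma\}$. So $x$ is separable onto its image. By Lemma \ref{lem-degree} and \eqref{eq-sigma}, we have $e=\mu m_2+O(1)$ and
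\[ 2g(C)-2+|P\cup x^{-1}(D)|\le(d-4)e-(8-d)a_0m_2+O(1). \]
Since $d\le7$, the theorem follows from \eqref{eq-image}.
\end{proof}

\subsection{Belyi maps and Hecke correspondences}
Now let $D$ be defined over $\Qbar$. We may take $\Gamma$ and $\Sigma$ to be defined over $\Qbar$ too. We need two classical facts.

The first is Belyi's theorem \cite{Belyi}, in the form that allows a prescribed finite set of algebraic points. It provides a finite map $\beta:\Gamma\to\PP^1$, unramified over $\PP^1\setminus\{0,1,\infty\}$, with $\beta(\Sigma)\subset\{0,1,\infty\}$. Let $N=\deg\beta$.

The second concerns the modular function $\lambda$. For an odd prime $r$, let $X_r$ be the compact modular curve of the group $\Gamma(2)\cap\Gamma_0(r)$. It has six cusps. The functions $\lambda_1=\lambda(\tau)$ and $\lambda_2=\lambda(r\tau)$ generate its function field. Each has degree $r+1$, is unramified away from the cusps, and takes values in $\{0,1,\infty\}$ exactly at the cusps. At every cusp, one of the two is unramified.

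\begin{proof}[Proof of Theorem \ref{thm-belyi}]
Let $C$ be the normalization of an irreducible component of the fiber product of $\lambda_2:X_r\to\PP^1$ and $\beta:\Gamma\to\PP^1$. Let $u$ be the pullback of $\lambda_1$ to $C$, and let $\gamma$ be the projection to $\Gamma$. The map $(u,\gamma)$ is birational onto its image, and
\[ m_1=Nm_2\ge r+1. \]
Let $P$ be the preimage of the cusps. Then $P=u^{-1}\{0,1,\infty\}\supset\gamma^{-1}(\Sigma)$, and $|P|\le6N$. The map $u$ is unramified outside $P$, so
\begin{equation}\label{eq-rh}
2g(C)-2+|P|=m_1.
\end{equation}

The curve $C$ meets $Z$ only at points of $P$. At each of these, one of $u$ and $\gamma$ has ramification index at most $N$. Since $Z$ is a fixed finite scheme, $\nu$ is bounded independently of $r$.

Combine \eqref{eq-rh} with Lemma \ref{lem-degree}, substituting $m_1=e-\mu m_2+\nu$. We get
\[ 2g(C)-2+|P\cup x^{-1}(D)|\le(d-3)e-\big(\mu+\sigma-(d-2)a_0\big)m_2+\nu. \]
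By \eqref{eq-sigma} and \eqref{eq-mu}, we have $\mu+\sigma\ge\delta=(d-1)a_0$. Also $e=(N+\mu)m_2-\nu$. Put $\eta=a_0/(2N+2\mu)$. For all large $r$ we obtain
\begin{equation}\label{eq-final}
2g(C)-2+|P\cup x^{-1}(D)|\le(d-3-\eta)e.
\end{equation}
Since $e\to\infty$ with $r$, the theorem follows from \eqref{eq-image}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-points}]
Fix a curve $C$ satisfying \eqref{eq-final} whose image $E$ is not contained in the given closed set. For $t\ge1$, let $C_t\to C$ be a connected cover obtained by adjoining a $t$-th root $z$ of $u$, and let $\kappa_t$ be its degree. It is unramified outside $P$, and $z:C_t\to\PP^1$ has degree $\kappa_tm_1/t$.

The composite $C_t\to C\to\PP^2$ defines an algebraic point $x_t$ over $\CC(z)$, of height $te/m_1$. Its field of definition is contained in $\CC(C_t)$. So Riemann--Hurwitz and \eqref{eq-final} give
\[ N^{(1)}(x_t)+\disc(x_t)-2\le\frac{t}{m_1}\big(2g(C)-2+|P\cup x^{-1}(D)|\big)\le(d-3-\eta)h(x_t). \]
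The points $x_t$ lie on $E$ and have distinct heights. Only finitely many of them can lie in the given closed set.
\end{proof}

\begin{thebibliography}{ACG12}

\bibitem[Abe26]{Abe}
T.~Abe, \emph{Lang--Vojta conjecture over function fields for very general log projective spaces}, arXiv:2606.14074.

\bibitem[ACG12]{ACG}
P.~Autissier, A.~Chambert-Loir and C.~Gasbarri, \emph{On the canonical degrees of curves in varieties of general type}, Geom. Funct. Anal. \textbf{22} (2012), 1051--1061.

\bibitem[Bel80]{Belyi}
G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. \textbf{14} (1980), 247--256.

\bibitem[BM86]{BM}
W.~D.~Brownawell and D.~W.~Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem[Che04]{Chen}
X.~Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

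\bibitem[CRY22]{CRY}
X.~Chen, E.~Riedl and W.~Yeong, \emph{Algebraic hyperbolicity of complements of generic hypersurfaces in projective spaces}, arXiv preprint, August 2022.

\bibitem[D\'er24]{Derand}
C.~D\'erand, \emph{Hyperbolicity of smooth logarithmic and orbifold pairs in $\PP^n$}, arXiv:2406.04069.

\bibitem[DM12]{DM}
H.~Derksen and D.~Masser, \emph{Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. Lond. Math. Soc. \textbf{104} (2012), 1045--1083.

\bibitem[Gas16]{Gasbarri}
C.~Gasbarri, \emph{On some differences between number fields and function fields}, arXiv:1606.06517.

\bibitem[GHX26]{GHX}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[Jou83]{Jou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Lev10]{Levin}
A.~Levin, \emph{The exceptional set in Vojta's conjecture for algebraic points of bounded degree}, arXiv:1011.6561.

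\bibitem[Nog81]{Nog}
J.~Noguchi, \emph{Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties}, Nagoya Math. J. \textbf{83} (1981), 213--233.

\bibitem[PR07]{PR}
G.~Pacienza and E.~Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235.

\bibitem[Voj98]{Vojta}
P.~Vojta, \emph{A more general abc conjecture}, Internat. Math. Res. Notices (1998), no.~21, 1103--1116.

\end{thebibliography}

\end{document}
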